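# A short proof of the Damanik–Naboko theorem on Jacobi matrices at critical coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik and Naboko determined the spectral type, solution asymptotics and eigenvalue growth of an unbounded Jacobi matrix at a spectral phase transition. We give a short elementary proof, valid for every growth exponent $0<\alpha\le1$. The asymptotics come from one scalar infinite product, and the eigenvalue bounds come from completing a square. No Levinson-type theorem, Turán determinant or subordinacy theory is used.

## 1. Introduction

Fix $0<\alpha\le 1$ and $b>0$. Put
$$a_n=n^\alpha,\qquad b_n=\begin{cases}bn^\alpha,&n\text{ odd},\\0,&n\text{ even}.\end{cases}$$
Let $J$ be the closure in $\ell^2(\{1,2,\dots\})$ of the operator
$$(Ju)_n=a_nu_{n+1}+b_nu_n+a_{n-1}u_{n-1}\qquad(a_0=0)$$
on finitely supported sequences. It is self-adjoint by Carleman's criterion, since $\sum 1/a_n=\infty$. The case $b<0$ reduces to this one, with energies reflected, by conjugating with $\operatorname{diag}((-1)^n)$.

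A *solution at energy $E$* is a sequence with $(Ju)_n=Eu_n$ for all $n\ge2$. It is determined by any two consecutive values. For $E<0$ and $k\ge1$ set
$$p_k=\frac{|E|}{(2k)^\alpha},\qquad s_k=\sqrt{p_k(b+p_k)},\qquad \theta_k=\arcsin\min\{1,s_k/2\},\qquad \Phi_k=2\sum_{j<k}\theta_j .$$

**Theorem 1.** *Let $0<\alpha\le1$ and $b>0$.*

**(a)** *Zero is not an eigenvalue of $J$. At $E=0$ there is a basis of solutions with*
$$u^{(1)}_{2k}\sim(-1)^kk^{-\alpha/2},\qquad u^{(1)}_{2k+1}=0,$$
$$u^{(2)}_{2k}=(-1)^k\big(bk^{1-\alpha/2}+O(k^{-\alpha/2}\log k)\big),\qquad u^{(2)}_{2k+1}\sim(-1)^kk^{-\alpha/2}.$$

**(b)** *At each $E<0$ there is a basis of solutions with*
$$u^\pm_{2k}=(-1)^kk^{-\alpha/4}e^{\pm i\Phi_k}\big(1+O(k^{-\alpha/2})\big),\qquad u^\pm_{2k+1}=\pm i\sqrt{p_k/b}\;u^\pm_{2k}\big(1+O(k^{-\alpha/2})\big).$$
*If $\alpha>2/3$, then*
$$\Phi_k=\frac{\sqrt{b|E|}}{2^{\alpha/2}}\,\frac{k^{1-\alpha/2}}{1-\alpha/2}+\mathrm{const}+o(1).$$

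**(c)** *The spectrum of $J$ is purely absolutely continuous on $(-\infty,0)$. The spectral measure of $\delta_1$ has a continuous positive density there.*

**(d)** *The spectrum in $(0,\infty)$ consists of simple eigenvalues $0<E_1<E_2<\dots\to\infty$, and*
$$b\,(2n-1)^\alpha\le E_n\le\frac{b+\sqrt{b^2+8}}2\,(2n-1)^\alpha .$$
*If $b\le\pi$, then also $E_n\le4\pi b^{1-\alpha}n^\alpha$.*

### Previous work

The model lies at the transition point left open by Janas and Naboko [JN]. The difficulty is that its two-step transfer matrices converge to a Jordan block.

Damanik and Naboko [DN] proved (a), parts (b) and (c) for $\alpha>2/3$ (with $o(1)$ errors and without the density), and two-sided bounds of order $n^\alpha$ for $E_n$. At negative energies they conjugate to an auxiliary recurrence, verify a WKB ansatz, and apply Levinson's theorem and subordinacy theory. Naboko and Simonov [NS] extended the asymptotics to positive energies.

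Świderski and Trojan treat a much larger class of matrices. For this model, [ST1] gives (c) and the asymptotics of the orthogonal polynomials when $\alpha<1$, and [ST2] gives the spectral type on both open half-lines for all $\alpha\le1$. They use a conjugation of the transfer matrices, uniform diagonalization, Turán determinants and a uniform Levinson-type theorem. The second paper also uses subordinacy. These theorems remain the tool in current use [SZ]. They do not give eigenvalue bounds.

### What is new

The main contribution is the proof; the spectral type and the existence of asymptotics for small $\alpha$ are not claimed as new. Besides Carleman's criterion and the spectral theorem, we use only three textbook facts about Stieltjes transforms, stated in §4.

The upper bounds in (d) improve those of [DN]. As a by-product, §6 computes $\lim E_n/n^\alpha$, which answers Problem 2 of [DN]. I have not found these eigenvalue results in the literature.

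### Comparison with the statements in [DN]

Theorem 1 contains their main results, Theorems 3–5, with one necessary correction.

* Part (a) is their Theorem 4.
* Parts (b) and (c) give their Theorem 3. Indeed, $\zeta_k=k^{-\alpha/4}e^{\pm i\Phi_k}$ satisfies $\zeta_k-\zeta_{k-1}\sim\pm i\sqrt{bp_k}\,\zeta_k$. Thus $u^\pm_{2k}\sim(-1)^k\zeta_k$ and $u^\pm_{2k+1}\sim(-1)^k(\zeta_k-\zeta_{k-1})/b$. This is their formula, once the constant in $\Phi_k$ is absorbed into $u^\pm$.
* For $b\ge\sqrt6$ we have $\frac12(b+\sqrt{b^2+8})\le b+\frac2b\le\frac43b<4b(3^{1/\alpha}-1)^{-\alpha}$, which gives their Theorem 5(d). For $b<\sqrt6$ we have $b^{1-\alpha}\le\sqrt6\,b^{1-2\alpha}$, which gives their Theorem 5(e).
* Their Theorem 5(c), and the equivalent counting bound 5(b), have $2n$ where our lower bound has $2n-1$. This is a rounding slip in the 2006 preprint. For $\alpha=1$ and $b=2$ it would give $E_1\ge4$, whereas (d) shows $E_1\le1+\sqrt3$. Our lower bound is the corrected statement, and it is sharp as $b\to\infty$.

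## 2. Zero energy: proof of (a)

Put $x_k=(-1)^ku_{2k+1}$ and $y_k=(-1)^ku_{2k}$ for $k\ge1$. The equations at the sites $2k+1$ and $2k+2$ read
$$y_{k+1}=\frac{a_{2k}}{a_{2k+1}}\,y_k+\Big(b-\frac E{a_{2k+1}}\Big)x_k,\qquad x_{k+1}=\frac{a_{2k+1}}{a_{2k+2}}\,x_k+\frac E{a_{2k+2}}\,y_{k+1}.\tag{1}$$
The equation at site 2 only determines $u_1$. Both ratios of $a$'s in (1) equal $1-\frac\alpha{2k}+O(k^{-2})$.

Choose positive sequences with $g_{k+1}/g_k=a_{2k+1}/a_{2k+2}$ and $h_{k+1}/h_k=a_{2k}/a_{2k+1}$. The consecutive ratios of $k^{\alpha/2}g_k$ and of $k^{\alpha/2}h_k$ are $1+O(k^{-2})$, so we may normalize them to satisfy
$$g_k,\ h_k=k^{-\alpha/2}\big(1+O(1/k)\big).\tag{2}$$

At $E=0$ the system (1) is triangular. One solution is $(x_k,y_k)=(0,h_k)$. Another is
$$x_k=g_k,\qquad y_k=bh_k\sum_{j<k}\frac{g_j}{h_{j+1}}=bk^{1-\alpha/2}+O(k^{-\alpha/2}\log k).$$
Since $\alpha\le1$, neither $g$ nor $h$ is in $\ell^2$. Looking first at $x$ and then at $y$, we see that no nontrivial combination of the two solutions is in $\ell^2$. ∎

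## 3. Negative energies: proof of (b)

We introduce a complex Prüfer variable and make one substitution of Harris–Lutz type [HL]. The initial diagonal rescaling plays the role of the conjugation in [ST1].

Let $u$ be a nonzero real solution at energy $E<0$, and let $k$ be large. All constants and thresholds below are independent of $u$ and uniform for $E$ in compact subsets of $(-\infty,0)$. We have
$$s_k=2\sin\theta_k,\qquad\theta_k\asymp k^{-\alpha/2},\qquad\theta_{k+1}/\theta_k=1+O(1/k).\tag{3}$$

**Step 1: rescale.** Put
$$\kappa_k=\sqrt{1+b/p_k},\qquad X_k=k^{\alpha/4}\kappa_kx_k,\qquad Y_k=k^{\alpha/4}y_k,\qquad\varepsilon_k=\frac\alpha{4k}.$$
Then $p_k\kappa_k=s_k=(b+p_k)/\kappa_k$. Since $\kappa_k$ is a constant multiple of $k^{\alpha/2}\sqrt{b+p_k}$, we also have $\kappa_{k+1}/\kappa_k=1+\frac\alpha{2k}+O(k^{-1-\alpha})$. So (1) becomes
$$\begin{aligned}Y_{k+1}&=\big(1-\varepsilon_k+O(k^{-2})\big)Y_k+s_k\big(1+O(1/k)\big)X_k,\\ X_{k+1}&=\big(1+\varepsilon_k+O(k^{-1-\alpha})\big)X_k-s_{k+1}Y_{k+1}.\end{aligned}\tag{4}$$

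**Step 2: pass to one complex variable.** Let $Z_k=X_k+ie^{-i\theta_k}Y_k$. As $X_k,Y_k$ are real and $\theta_k\to0$, we have $|Z_k|\asymp|X_k|+|Y_k|>0$. Write $\approx$ for equality up to $O(k^{-1-\alpha/2}|Z_k|)$.

For $s=2\sin\theta$ we have the identities
$$ie^{-i\theta}-s=ie^{i\theta},\qquad 1+ise^{i\theta}=e^{2i\theta}.$$
Together with (3) and (4), they give
$$\begin{aligned}Z_{k+1}&\approx(1+\varepsilon_k)X_k+ie^{i\theta_{k+1}}Y_{k+1}\\&\approx(1+\varepsilon_k)X_k+ie^{i\theta_k}\big((1-\varepsilon_k)Y_k+s_kX_k\big)\\&=e^{2i\theta_k}Z_k+\varepsilon_k\overline{Z_k}.\end{aligned}$$

**Step 3: remove the conjugate term.** Put
$$W_k=Z_k+\gamma_k\overline{Z_k},\qquad\gamma_k=\frac{\varepsilon_k}{e^{2i\theta_k}-e^{-2i\theta_k}}.$$
By (3) and $\alpha\le1$, we have $\gamma_k=O(k^{\alpha/2-1})=O(k^{-\alpha/2})$ and $\gamma_{k+1}/\gamma_k=1+O(1/k)$. Hence $|W_k|\asymp|Z_k|$, and both $\gamma_{k+1}-\gamma_k$ and $\gamma_k\varepsilon_k$ are $O(k^{-1-\alpha/2})$. Therefore
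$$W_{k+1}\approx e^{2i\theta_k}Z_k+\big(\varepsilon_k+\gamma_ke^{-2i\theta_k}\big)\overline{Z_k}=e^{2i\theta_k}W_k .$$

So the consecutive ratios of $e^{-i\Phi_k}W_k$ are $1+O(k^{-1-\alpha/2})$. Their product converges absolutely, and $e^{-i\Phi_k}W_k$ tends to a limit $C(u)\ne0$ with relative error $O(k^{-\alpha/2})$. Since $\gamma_k$ and $\theta_k$ are also $O(k^{-\alpha/2})$,
$$X_k+iY_k=C(u)\,e^{i\Phi_k}\big(1+O(k^{-\alpha/2})\big).\tag{5}$$

**Conclusion.** With $C(0)=0$, the map $C$ from the two-dimensional space of real solutions to $\mathbb C$ is real-linear and injective, hence onto. Choose $u',u''$ with $C(u')=i$ and $C(u'')=1$, and set $u^\pm=u'\pm iu''$. By (5), these solutions have
$$Y_k=e^{\pm i\Phi_k}+O(k^{-\alpha/2}),\qquad X_k=\pm ie^{\pm i\Phi_k}+O(k^{-\alpha/2}).$$
As $1/\kappa_k=\sqrt{p_k/b}\,(1+O(k^{-\alpha}))$, the stated asymptotics follow.

Finally, $2\theta_k=\sqrt{b|E|}\,(2k)^{-\alpha/2}+O(k^{-3\alpha/2})$. For $\alpha>2/3$ the error is summable, and summing gives the formula for $\Phi_k$. ∎

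## 4. Absolute continuity: proof of (c)

We use a variant of Carmona's formula [C, S], and the following standard facts.

1. An analytic map $m$ of the upper half-plane into itself with $|m(z)|\le1/\operatorname{Im}z$ equals $\int(t-z)^{-1}d\nu(t)$ for a positive measure $\nu$ of mass at most 1.
2. If $m$ extends continuously to an open real interval, then $d\nu=\pi^{-1}\operatorname{Im}m(E)\,dE$ on that interval.
3. If such transforms converge pointwise to the transform of $\mu$, then the measures converge vaguely to $\mu$.

Let $\mu$ be the spectral measure of the cyclic vector $\delta_1$. For $N=2k$, let $J_N$ be the upper left $N\times N$ block of $J$, and let $\Pi_N$ be the projection onto $\delta_N$. For $\operatorname{Im}z\ge0$ define
$$T_N(z)=J_N-z-\sqrt{a_Nz/b}\;\Pi_N,$$
with the square root in the closed first quadrant.

Let $\operatorname{Im}z>0$. Then $\operatorname{Im}T_N(z)\le-\operatorname{Im}z$, so $\|T_N(z)^{-1}\|\le1/\operatorname{Im}z$. Put $\psi=T_N(z)^{-1}\delta_1$ and $m_N(z)=\psi_1$. Pairing $T_N\psi=\delta_1$ with $\psi$ gives
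$$\operatorname{Im}m_N(z)=(\operatorname{Im}z)\|\psi\|^2+\big(\operatorname{Im}\sqrt{a_Nz/b}\big)|\psi_N|^2.\tag{6}$$
So $m_N$ is the transform of a measure $\mu_N$.

Extend $T_N(z)^{-1}$ by zero to $\ell^2$. For finitely supported $f$ and large $N$, we have $T_N(z)^{-1}(J-z)f=f$. The vectors $(J-z)f$ are dense, so $T_N(z)^{-1}\to(J-z)^{-1}$ strongly. Hence $\mu_N\to\mu$ vaguely.

Now take $z=E<0$. The square root equals $i\tau$, where $\tau=\sqrt{a_N|E|/b}$. Let $u$ be the real solution with $u_1=1$ and $(Ju)_1=Eu_1$; its entries are polynomials in $E$. Then
$$T_N(E)(u_1,\dots,u_N)^{\mathsf T}=-D\,\delta_N,\qquad D=a_Nu_{N+1}+i\tau u_N\ne0 .$$
By the first $N-1$ rows, any null vector of $T_N(E)$ is a multiple of $(u_1,\dots,u_N)$. So $T_N(E)$ is invertible, and $m_N$ extends continuously to $(-\infty,0)$.

Since $T_N$ equals its transpose, $\psi_N=(T_N^{-1})_{1N}=-1/D$. By (6) and $a_N^2/\tau^2=\kappa_k^2-1$, the measure $\mu_N$ is absolutely continuous on $(-\infty,0)$ with density
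$$\frac{\tau}{\pi(a_N^2x_k^2+\tau^2y_k^2)}=\frac1\pi\sqrt{\frac b{2^\alpha|E|}}\;\frac1{(1-\kappa_k^{-2})X_k^2+Y_k^2}.$$
By (5), the last denominator converges locally uniformly in $E$ to $|C(u)|^2>0$, which is therefore continuous in $E$. Thus, on $(-\infty,0)$,
$$d\mu(E)=\frac1\pi\sqrt{\frac b{2^\alpha|E|}}\;\frac{dE}{|C(u)|^2}.\qquad∎$$

## 5. Positive energies: proof of (d)

Let $E>0$, and let $\mathcal N(E)$ be the rank of the spectral projection of $J$ for $(0,E)$. From now on all sequences are real. The *index* of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite.

Write $J=A+B$, where $B$ is the diagonal part. Then $A$ exchanges sequences supported on odd sites with those supported on even sites, and $B$ annihilates the latter.

**Lemma.** *$\mathcal N(E)$ is the index of*
$$Q(v)=\|Av\|^2+E\langle(B-E)v,v\rangle$$
*on the finitely supported sequences $v$ that vanish at even sites.*

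This is a Schur complement principle of the kind known for Dirac operators [GS, DES]. The form $q$ below and the odd/even splitting also appear in [DN], where $q$ is estimated. We use an exact identity.

*Proof.* Let $q(f)=\langle Jf,(J-E)f\rangle$. Since $t(t-E)<0$ exactly on $(0,E)$, the spectral theorem shows that $q$ has index $\mathcal N(E)$ on the domain of $J$. As $q$ is continuous in the graph norm, it has the same index on finitely supported sequences.

Split such a sequence as $f=v+w$, with $v$ on the odd sites and $w$ on the even sites. Then
$$\|Jf\|^2=\|Bv+Aw\|^2+\|Av\|^2,\qquad\langle Jf,f\rangle=\langle Bv,v\rangle+2\langle Aw,v\rangle .$$
Completing the square gives
$$q(f)=Q(v)+\|(B-E)v+Aw\|^2.\tag{7}$$
So $f\mapsto v$ maps any subspace on which $q$ is negative definite injectively to one on which $Q$ is. Thus $\operatorname{ind}q\le\operatorname{ind}Q$.

For the converse, note that the vectors $Aw$ are dense in the odd-site subspace of $\ell^2$. Indeed, a vector $v$ in that subspace orthogonal to all of them satisfies $a_{2k}v_{2k+1}=-a_{2k-1}v_{2k-1}$. Then $|v_{2k+1}|$ is a multiple of $g_k$, and $v=0$ by (2).

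Given a finite-dimensional subspace on which $Q$ is negative definite, we can therefore choose $w$ linearly in $v$ so that the last term of (7) is at most $\frac12|Q(v)|$. Hence $\operatorname{ind}q\ge\operatorname{ind}Q$. ∎

**Lower bound.** We have $Q(v)\ge0$ whenever $v$ vanishes at the odd sites with $b_j<E$. Hence
$$\mathcal N(E)\le\#\{k\ge1:\ b(2k-1)^\alpha<E\}.$$
So the positive spectrum is discrete, does not accumulate at $0$, and satisfies $E_n\ge b(2n-1)^\alpha$. The eigenvalues are simple because an eigenvector is determined by its first entry.

**Comparison with the discrete Laplacian.** Substituting $\eta_k=(-1)^ka_{2k-1}v_{2k-1}$ gives
$$Q=\sum_{k\ge1}(\eta_k-r_k\eta_{k+1})^2-\sum_{k\ge1}V_k\eta_k^2,\tag{8}$$
where
$$r_k=\rho_k^\alpha,\qquad\rho_k=\frac{2k}{2k+1},\qquad V_k=\omega_k^2-b\omega_k,\qquad\omega_k=\frac E{(2k-1)^\alpha}.$$

The interval $[\rho_{k+1},1]$ lies to the right of $[\rho_k^2,\rho_k]$ and is shorter, since $\frac1{2k+3}<\frac{2k}{(2k+1)^2}$. As $t^\alpha$ is increasing and concave, it follows that $1-r_{k+1}\le r_k-r_k^2$. Now sum the identity
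$$(\eta_k-r_k\eta_{k+1})^2=r_k(\eta_k-\eta_{k+1})^2+(1-r_k)\eta_k^2-(r_k-r_k^2)\eta_{k+1}^2 .$$
This bounds the first sum in (8) by $\eta_1^2+\sum_{k\ge1}(\eta_k-\eta_{k+1})^2$.

Let $L_m$ be the $m\times m$ tridiagonal matrix with diagonal entries $2$ and off-diagonal entries $-1$. Restricting to $\eta$ supported in $[1,m]$, the lemma gives
$$\mathcal N(E)\ge\#\{\text{negative eigenvalues of }L_m-\operatorname{diag}(V_1,\dots,V_m)\}.\tag{9}$$

**First upper bound.** Let $E>\frac12(b+\sqrt{b^2+8})(2n-1)^\alpha$, so that $\omega_n>b$ and $V_n>2$. By convexity of $\omega^2-b\omega$ in $\omega$ and of $\omega_k$ in $k$, there is a constant $c$ such that
$$V_k\ge V_n+(2\omega_n-b)(\omega_k-\omega_n)>2-c(k-n)\qquad(k\ge1).$$
Take $m=2n-1$. The matrix in (9) is then strictly less than $M=L_m-2+c\operatorname{diag}(k-n)$.

The matrix $M$ anticommutes with the signed reflection $(\eta_k)\mapsto((-1)^k\eta_{2n-k})$. So its $2n-1$ eigenvalues are symmetric about $0$, and at least $n$ of them are nonpositive. Hence $\mathcal N(E)\ge n$. This proves that $E_n$ exists and satisfies the first upper bound.

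**Second upper bound.** Let $b\le\pi$. Take $m=\lfloor\pi n/b\rfloor\ge n$ and $E=2b(2m)^\alpha$. The eigenvalues of $L_m$ are $4\sin^2\frac{j\pi}{2(m+1)}$ for $1\le j\le m$, so the first $n$ are less than $b^2$. For $k\le m$ we have $\omega_k>2b$, so $V_k>2b^2$. By (9), $\mathcal N(E)\ge n$, and
$$E_n<2b(2\pi n/b)^\alpha\le4\pi b^{1-\alpha}n^\alpha .$$
This completes the proof of Theorem 1. ∎

## 6. A by-product: eigenvalue asymptotics

This section is not needed for Theorem 1. Because the lemma is an equality, the usual block decomposition for slowly varying matrices (cf. [KMS]) gives the exact growth rate.

**Theorem 2.** *As $n\to\infty$, $E_n\sim F(b)\,n^\alpha$, where*
$$F(b)=\Big(\frac1\pi\int_0^{\pi/2}\lambda(\varphi)^{-1/\alpha}\,d\varphi\Big)^{-\alpha},\qquad\lambda(\varphi)=\frac{b+\sqrt{b^2+16\sin^2\varphi}}2 .$$

*Proof.* Put $R=E^{1/\alpha}$ and $V(t)=t^{-2\alpha}-bt^{-\alpha}$. Then $V_k=V((2k-1)/R)$, and $V(t)\le0$ for $t\ge t_0:=b^{-1/\alpha}$.

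Let $l=\lfloor\sqrt R\rfloor$, and impose $\eta_{jl}=0$ for $1\le j\le\lceil t_0R/(2l)\rceil$. This changes the index of (8) by $O(\sqrt R)$. It splits the form into blocks of size $l-1$ and a nonnegative tail.

Fix $t\in(0,t_0)$ and let $R\to\infty$. Since $r_k\to1$, the matrix of block number $\lceil tR/(2l)\rceil$ is $L_{l-1}-V(t)+o(1)$ in norm. Write the number of its negative eigenvalues as $l\,\nu_R(t)$. The formula for the eigenvalues of $L_{l-1}$ gives
$$\nu_R(t)\to\frac2\pi\,\big|\{\varphi\in[0,\pi/2]:\ 4\sin^2\varphi<V(t)\}\big| .$$

Summing over the blocks gives $\mathcal N(E)=\frac R2\int_0^{t_0}\nu_R(t)\,dt+O(\sqrt R)$, where $0\le\nu_R\le1$. The inequality $4\sin^2\varphi<V(t)$ is equivalent to $t<\lambda(\varphi)^{-1/\alpha}$. By bounded convergence and Fubini's theorem, $\mathcal N(E)\sim(E/F(b))^{1/\alpha}$, which is the claim. ∎

If $\alpha<1$, the bound $\lambda(\varphi)\ge\max\{b,\varphi\}$ gives $F(b)\ge(\pi(1-\alpha))^\alpha\,b^{1-\alpha}$. So for these $\alpha$ the power $b^{1-\alpha}$ in Theorem 1(d) is optimal as $b\to0$. This settles the question about the dependence on $b$ raised in Problem 3 of [DN].
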